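\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}
\title{Short Proofs of Hardness for Independent Sets in\\
$2$-Colorable and Almost $2$-Colorable Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khot and Saket proved three theorems on the hardness of finding independent
sets in hypergraphs that are $2$-colorable, or become so when a few vertices
are deleted. We give short proofs of all three, with the same parameters.
\begin{itemize}
\item Their first theorem gives a hardness factor of
$2^{(\log n)^{1-\gamma}}$ for almost $2$-colorable $4$-uniform hypergraphs.
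We start from the same system of linear equations, and take the vertices to
be tuples of its variables. Soundness follows from one inequality on four
real numbers, applied one coordinate at a time. This replaces the two-prover
game, the Parallel Repetition Theorem, the folded Hadamard codes and the
Fourier decoding.
\item For almost $2$-colorable $3$-uniform hypergraphs, a one-paragraph
induction replaces Russo's Lemma, Friedgut's Theorem and core families.
\item For $2$-colorable $3$-uniform hypergraphs, we give a reduction from
$d$-to-$1$ games that needs neither the Invariance Principle nor a smooth PCP.
\end{itemize}
\end{abstract}

\section{Introduction}
A hypergraph is \emph{$k$-uniform} if each hyperedge has $k$ vertices. A set
of vertices is \emph{independent} if it contains no hyperedge, and the
hypergraph is \emph{$2$-colorable} if its vertices can be split into two
independent sets. It is \emph{$(1-\eps)$-almost $2$-colorable} if this can be
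done after deleting at most an $\eps$ fraction of the vertices, along with the
hyperedges that meet them. Such a hypergraph has an independent set with
nearly half of its vertices. Khot and Saket~\cite{KS} showed that even much
smaller independent sets are hard to find.

\begin{theorem}[\cite{KS}]\label{thm:1}
For every $\gamma>0$ there is $\xi>0$ for which the following task is
quasi-NP-hard.\footnote{That is, $3$SAT reduces to it in time
$n^{\mathrm{poly}(\log n)}$.} The input is an $n$-vertex $4$-uniform
hypergraph that is $(1-2^{-(\log n)^{\xi}})$-almost $2$-colorable, and the
task is to find an independent set of $n/2^{(\log n)^{1-\gamma}}$ vertices.
\end{theorem}

Our main contribution is a new reduction for Theorem~\ref{thm:1} whose
analysis is elementary. We also simplify the proofs of their two theorems on
$3$-uniform hypergraphs.

\begin{theorem}[\cite{KS}]\label{thm:2}
For all $\eps,\delta>0$, finding an independent set of $\delta n$ vertices in
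an $n$-vertex $(1-\eps)$-almost $2$-colorable $3$-uniform hypergraph is
NP-hard.
\end{theorem}

\begin{theorem}[\cite{KS}]\label{thm:3}
The $d$-to-$1$ Games Conjecture implies that, for all $\delta>0$, finding an
independent set of $\delta n$ vertices in an $n$-vertex $2$-colorable
$3$-uniform hypergraph is NP-hard.
\end{theorem}

\subsection{Problem Definition}\label{sec:def}
Like Khot and Saket, we prove hardness of the corresponding gap problem. Its
input is a $k$-uniform hypergraph $G$, and the cases to be told apart are:
\begin{itemize}
\item YES Case: $G$ is $(1-\eps)$-almost $2$-colorable. In
Theorem~\ref{thm:3}, $\eps=0$.
\item NO Case: every independent set has less than a $\delta$ fraction of the
vertices.
\end{itemize}
Our vertices carry weights that sum to $1$, and fractions refer to weight.
The weights can be removed when they are multiples of $1/N$. Replace a vertex
of weight $j/N$ by $j$ copies, and replace a hyperedge by all ways of choosing
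one copy of each of its vertices. The result has $N$ vertices. Colorings and
deleted sets lift to it. Given an independent set in it, the original vertices
with a copy in that set form an independent set of at least the same weight.
So both cases are preserved.

\subsection{Previous Work}
The known algorithms for coloring $2$-colorable hypergraphs, such as
\cite{CF,KNS}, use $n^{\Omega(1)}$ colors. Hardness of coloring with any
constant number of colors is due to Guruswami, H\aa stad and Sudan~\cite{GHS}
for uniformity $4$, and to Dinur, Regev and Smyth~\cite{DRS} for uniformity
$3$. Holmerin~\cite{Hol} extended the former result to independent sets.

After \cite{KS}, Saket~\cite{Sak} obtained a polylogarithmic factor for
exactly $2$-colorable $4$-uniform hypergraphs. Factors $2^{(\log n)^c}$, for
small constants $c$, were obtained with larger uniformity or more
colors~\cite{KS12,Var,Hua}. These results do not give the parameters of
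Theorem~\ref{thm:1}, and the proof in \cite{KS} is the only earlier one that
we know.

Austrin, Bhangale and Potukuchi~\cite{ABP} simplified several other hardness
results for hypergraph coloring by quoting extremal bounds on $t$-agreeing
families. Our proof of Theorem~\ref{thm:2} follows their idea. Recently Fei,
Minzer and Wang~\cite{FMW} proved the $d$-to-$1$ Games Conjecture for $d=4$,
and a preprint of OpenAI~\cite{OAI} announces the case $d=2$. Fei, Minzer and
Wang apply Theorem~\ref{thm:3} to deduce that its conclusion holds
unconditionally. We do not use these two works.

\subsection{Overview of Techniques}

\subsubsection*{Almost $2$-Colorable $4$-Uniform Hypergraphs}
Given linear equations over $\F_2$, we take a vertex for every $r$-tuple of
variables. Its intended color is the sum of their values. Four tuples form a
hyperedge when, coordinate by coordinate, the equations force their colors to
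have odd sum. An independent set of weight $\delta$ makes a certain signed
count of quadruples at least $\delta^4$. This count equals
$\|A^{\otimes r}f\|_4^4$, where $f$ is the indicator of the set and $A$ is an
explicit linear map. If the equations are far from satisfiable then $A$
shrinks $4$-norms, so the count is exponentially small in $r$.

That $p\to p$ norms multiply under tensor products is classical. Bhaskara and
Vijayaraghavan~\cite{BV} used it to amplify the hardness of computing these
norms, and Barak et al.~\cite{BBH} did likewise for the $2\to4$ norm. The
approach of Dinur and Steurer~\cite{DSt} to parallel repetition is in the same
spirit. What we add is a hypergraph whose independent sets are controlled by
such a norm. The starting instance, and the use of an odd parity check to get
two colors, are taken from \cite{KS}.

\subsubsection*{Almost $2$-Colorable $3$-Uniform Hypergraphs}
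Here we keep the reduction of \cite{KS} and its decoding, which comes from
\cite{DGKR,DRS}. The substantial step is to find, in a dense set of strings,
two that agree in few places. We do this by induction on their length.

\subsubsection*{$2$-Colorable $3$-Uniform Hypergraphs}
In \cite{KS}, a hyperedge has two vertices at the source of a projection
constraint and one at its target. We put one at the source and two at the
target. Wherever these two agree, the third must take the opposite sign on a
whole block of coordinates. Blocks have bounded size, so all these demands fit
inside an ordinary random restriction, whose law does not depend on the
projection. This is why smoothness is not needed. We quote two standard
results: Friedgut's Theorem, used in the manner of Dinur and Safra~\cite{DSa},
and reverse hypercontractivity, which the proof in \cite{KS} also uses.

\medskip\noindent
{\bf Organization of Paper.} Section~\ref{sec:prelim} gives the starting
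points of the reductions. Sections~\ref{sec:1}, \ref{sec:2} and \ref{sec:3}
prove the three theorems in order. Section~\ref{sec:1} can be read directly
after Theorem~\ref{thm:KP}.

\section{Preliminaries}\label{sec:prelim}
The only result quoted in the proof of Theorem~\ref{thm:1} is the following
theorem of Khot and Ponnuswami. The proof in \cite{KS} starts from it as well.

\begin{theorem}[\cite{KP}]\label{thm:KP}
There is a quasi-polynomial time reduction from $3$SAT to systems of linear
equations over $\F_2$ in which every equation has three variables and every
variable lies in seven equations. If $m$ is the number of equations, then:
\begin{itemize}
\item \textnormal{{\bf YES} Case.} Some assignment violates at most a fraction
$c=2^{-\Omega(\sqrt{\log m})}$ of the equations.
\item \textnormal{{\bf NO} Case.} Every assignment violates at least a
fraction $s=\Omega(\log^{-3}m)$ of the equations.
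\end{itemize}
\end{theorem}

\subsection{Label Cover and the $d$-to-$1$ Games Conjecture}
A Label Cover instance $\mc L$ has variable sets $\mc U,\mc V$, label sets
$\Sigma_U,\Sigma_V$, and a multiset of edges. An edge $e$ joins
$v(e)\in\mc V$ to $u(e)\in\mc U$ and carries a map
$\pi_e:\Sigma_V\to\Sigma_U$. A labeling satisfies $e$ if $\pi_e$ sends the
label of $v(e)$ to the label of $u(e)$. The \emph{value} of $\mc L$ is the
largest fraction of edges that a labeling satisfies. The instance is
\emph{$d$-to-$1$} if $|\pi_e^{-1}(i)|\le d$ for all $e$ and $i$.

\begin{theorem}[\cite{AS,ALMSS,Raz}]\label{thm:LC}
For every $\zeta>0$ there are finite label sets for which it is NP-hard to
tell instances of value $1$ (YES) from instances of value at most $\zeta$ (NO).
\end{theorem}

\begin{conjecture}[$d$-to-$1$ Games Conjecture \cite{Khot}]\label{conj}
There is an integer $d$ such that, for every $\zeta>0$,
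Theorem~\ref{thm:LC} holds for $d$-to-$1$ instances.
\end{conjecture}

The version in \cite{KS} also assumes bi-regularity, which we do not need.

\subsection{Multi-Layered PCP}\label{sec:layers}
Both $3$-uniform reductions use the layered construction of Dinur, Guruswami,
Khot and Regev~\cite{DGKR}. We recall it and prove the one property we need.

Fix $\delta\in(0,1/2)$ and let $L=\lceil2/\delta\rceil$. Draw edges
$e_1,\dots,e_L$ of $\mc L$ independently and uniformly, and for
$1\le l\le L$ put
\[
w_l=\big(u(e_1),\dots,u(e_l),v(e_{l+1}),\dots,v(e_L)\big).
\]
The possible values of $w_l$ are the \emph{variables of layer $l$}, and their
label set is $R_l=\Sigma_U^{\,l}\times\Sigma_V^{\,L-l}$. For $l<l'$, each draw
gives a \emph{constraint} $(w_l,w_{l'},\pi)$. Here $\pi:R_l\to R_{l'}$ applies
$\pi_{e_j}$ in each coordinate $l<j\le l'$ and leaves the others unchanged. If
$\mc L$ has value $1$, then labeling coordinatewise gives a labeling $\sigma$
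with $\pi(\sigma(v))=\sigma(u)$ for every constraint $(v,u,\pi)$. If $\mc L$
is $d$-to-$1$, then $|\pi^{-1}(i)|\le d^L$ always.

Now let $(\Omega,\mu)$ be a finite probability space; we write $\mu$ for its
powers too. Give each variable $w$ of layer $l$ its own copy $H^w$ of
$\Omega^{R_l}$. The \emph{layered vertex set over $\Omega$} is the union of
these copies, with $x\in H^w$ having weight $\Pr[w_l=w]\,\mu(x)/L$. For fixed
$\delta$, label sets and rational $\mu$, the number of vertices and the common
denominator of the weights are polynomial in the size of $\mc L$. Given a set
$I$ of vertices, write $I^w=I\cap H^w$, and call $w$ \emph{heavy} if
$\mu(I^w)\ge\delta$.

\begin{lemma}\label{lem:decode}
Let $I$ have weight at least $2\delta$, and let $k,t\ge1$ be integers. Suppose
each heavy variable $v$ is given a nonempty set $J_v$ of at most $t$ of its
labels. If $\mc L$ has value less than $\delta^2/(2kt^2)$, then there are a
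heavy variable $u$ and constraints $(v_i,u,\pi_i)$, $1\le i\le k$, such that
every $v_i$ is heavy and the sets $\pi_i(J_{v_i})$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $Z$ count the heavy variables among $w_1,\dots,w_L$. The weight of $I$ is
at most $\delta+\E Z/L$, so $\E Z\ge\delta L\ge2$. Hence
$\E[Z(Z-1)]\ge\delta L(\delta L-1)\ge\delta^2L^2/2$. So for some $l<l'$, both
$w_l$ and $w_{l'}$ are heavy with probability at least $\delta^2/2$.

Suppose the conclusion fails. For a heavy $u$ in layer $l'$, consider the sets
$\pi(J_v)$ over all constraints $(v,u,\pi)$ with $v$ heavy. The union $M_u$ of
a maximal disjoint subfamily has size at most $kt$ and meets all these sets.
Label each heavy $v$ in layer $l$ at random from $J_v$, and each heavy $u$ in
layer $l'$ at random from $M_u$ if it is nonempty. Label the rest arbitrarily.
The random constraint $(w_l,w_{l'},\pi)$ is then satisfied with probability at
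least $\delta^2/(2kt^2)$.

Fix the labels, and all $e_j$ with $j\ne l'$, so that this probability does not
decrease. Now $w_l$ depends only on $v(e_{l'})$, and $w_{l'}$ only on
$u(e_{l'})$. The $l'$-th coordinates of their labels therefore give a labeling
of $\mc L$ that satisfies at least a $\delta^2/(2kt^2)$ fraction of the edges,
a contradiction.
\end{proof}

\section{Independent Set in Almost $2$-Colorable $4$-Uniform Hypergraphs}
\label{sec:1}

\subsection{Hardness Reduction}
Take a system of $m$ equations from Theorem~\ref{thm:KP}. Add one new variable
$x_0$, with intended value $0$, to the left side of every equation. Let $X$ be
the set of all variables, including $x_0$. Index the four positions in an
equation by the group $K=\F_2^2$, so that equation $e$ reads
\[
\sum_{t\in K}e(t)=b_e,\qquad\text{where } e(t)\in X \text{ and } e(0)=x_0 .
\]
Let $\mu$ be the law of $e(t)$ for uniformly random $e$ and $t$. Thus
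$\mu(x_0)=1/4$, and every other variable has measure $7/(4m)$. Let $r$ be a
positive integer, to be chosen at the end.

\medskip\noindent
{\bf Vertices.} The vertex set is $X^r$, weighted by $\mu^r$.

\medskip\noindent
{\bf Hyperedges.} Consider the following experiment.
\begin{enumerate}
\item Choose equations $e_1,\dots,e_r$ independently and uniformly. For
$t\in K^r$, let $\mathbf e(t)$ be the vertex $(e_1(t_1),\dots,e_r(t_r))$.
\item Choose $t^1,t^2,t^3,t^4\in K^r$ uniformly subject to
$t^1+t^2+t^3+t^4=0$.
\item Four elements of $K$ sum to zero exactly when they are all distinct or
form two equal pairs (possibly all equal). Call coordinate $i$ \emph{active}
if $t^1_i,\dots,t^4_i$ are distinct, and let
$b=\sum_{i\text{ active}}b_{e_i}\in\F_2$.
\end{enumerate}
For every outcome with $b=1$, make
$\{\mathbf e(t^1),\dots,\mathbf e(t^4)\}$ a hyperedge. Such an outcome has an
active coordinate, so its four vertices are distinct.

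\subsection{YES Case}
Let $\sigma$ violate at most $cm$ equations, and set $\sigma(x_0)=0$. Call a
variable other than $x_0$ \emph{bad} if it lies in a violated equation. The bad
variables have measure at most $3cm\cdot7/(4m)\le6c$. Delete the vertices with
a bad entry, which have weight at most $6cr$. Give each remaining vertex $v$
the color $\sum_i\sigma(v_i)\in\F_2$.

Add up the four colors on a surviving hyperedge. An inactive coordinate
contributes $0$. In an active coordinate $i$ all four variables of $e_i$
appear. None is bad, so $\sigma$ satisfies $e_i$ and the contribution is
$b_{e_i}$. The total is $b=1$, so the hyperedge is not monochromatic.

\subsection{NO Case}
Suppose every assignment with $x_0=0$ violates at least an $s$ fraction of the
equations. For $f:X^r\to\R$ write $\|f\|_4^4=\E_{\mu^r}[f^4]$, and define the
signed count
\[
\Lambda_r(f)=\E\Big[(-1)^b\prod_{k=1}^4f(\mathbf e(t^k))\Big],
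\]
where the expectation is over the experiment above. We first bound it for
$r=1$.

\begin{lemma}\label{lem:one}
Every $h:X\to\R$ satisfies $\Lambda_1(h)\le(1-s/20)\|h\|_4^4$.
\end{lemma}
\begin{proof}
Replacing $h$ by $-h$ if necessary, assume $h(x_0)\ge0$. Let $\sigma$ assign
$1$ to exactly the variables where $h$ is negative, so that $\sigma(x_0)=0$.
For an equation $e$ write $h_t=h(e(t))$; note that $h_0=h(x_0)$ is the same for
all $e$. Put
\[
S_e=\sum_th_t^4,\qquad
D_e=\sum_{\{t,t'\}}(h_t^2-h_{t'}^2)^2=3S_e-2\sum_{\{t,t'\}}h_t^2h_{t'}^2,
\]
where $\{t,t'\}$ runs over the six pairs in $K$. Listing the $64$ quadruples in
$K$ with sum zero gives
\[
64\Lambda_1(h)
=\E_e\Big[S_e+6\sum_{\{t,t'\}}h_t^2h_{t'}^2+24(-1)^{b_e}\prod_th_t\Big]
=\E_e\Big[10S_e-3D_e+24(-1)^{b_e}\prod_th_t\Big].
\]
The last term is at most $6S_e$ by the AM--GM inequality. If $\sigma$ violates
$e$, that term is at most $0$, and hence at most $6S_e-6h_0^4$. Therefore
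\[
64\Lambda_1(h)\le16\,\E S_e-\big(3\,\E D_e+6s\,h_0^4\big).
\]
Since $h_t^4\le2h_0^4+2(h_t^2-h_0^2)^2$ for $t\neq0$, we have
$S_e\le7h_0^4+2D_e$. So the bracket is at least $(6s/7)\,\E S_e$. Finally
$\E S_e=4\|h\|_4^4$, which gives $\Lambda_1(h)\le(1-3s/56)\|h\|_4^4$, and
$3/56>1/20$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Every $f:X^r\to\R$ satisfies $\Lambda_r(f)\le(1-s/20)^r\|f\|_4^4$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of pairs $(e,a)$, where $e$ is an equation and $a:K\to\F_2$
is one of the eight maps with $\sum_ta(t)=b_e$. Give $Y$ the uniform measure,
and define a linear map $A:\R^X\to\R^Y$ by
\[
(Ah)(e,a)=\sqrt2\;\E_{t\in K}\big[(-1)^{a(t)}h(e(t))\big].
\]
Applying $A$ in each of the $r$ coordinates of $f$ gives the function
\[
(A^{\otimes r}f)\big((e_1,a_1),\dots,(e_r,a_r)\big)
=2^{r/2}\,\E_{t\in K^r}\big[(-1)^{\sum_ia_i(t_i)}f(\mathbf e(t))\big].
\]
Expand its fourth power using independent $t^1,\dots,t^4\in K^r$, and average
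over each $a_i$. We have
\[
\E_{a_i}(-1)^{a_i(t_i^1)+\dots+a_i(t_i^4)}=
\begin{cases}
(-1)^{b_{e_i}}&\text{if $t_i^1,\dots,t_i^4$ are distinct,}\\
1&\text{if they form two equal pairs,}\\
0&\text{otherwise.}
\end{cases}
\]
Indeed, in the last case exactly two positions occur an odd number of times,
and the values of $a_i$ at two positions are independent uniform bits. Thus
only quadruples with $t^1+\dots+t^4=0$ contribute, and they do so with sign
$(-1)^b$. Their probability $4^{-r}$ cancels the factor $(2^{r/2})^4$, so
\begin{equation}\label{eq:norm}
\|A^{\otimes r}f\|_4^4=\Lambda_r(f).
\end{equation}
By the case $r=1$ of \eqref{eq:norm}, Lemma~\ref{lem:one} says that
$\|Ah\|_4^4\le(1-s/20)\|h\|_4^4$ for every real $h$.

Let $f_i:Y^i\times X^{r-i}\to\R$ be the result of applying $A$ in the first $i$
coordinates of $f$. When all coordinates but the $i$-th are fixed, $f_i$ is the
image of $f_{i-1}$ under $A$. Applying the last inequality and averaging over
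the fixed coordinates gives $\|f_i\|_4^4\le(1-s/20)\|f_{i-1}\|_4^4$. As $f_0=f$
and $f_r=A^{\otimes r}f$, the lemma follows from \eqref{eq:norm}.
\end{proof}

Now let $f$ be the indicator of an independent set of weight $\delta$. The
product $\prod_kf(\mathbf e(t^k))$ vanishes whenever $b=1$, so the sign in
$\Lambda_r(f)$ can be dropped. Write $(t^1,\dots,t^4)=(t,t+z,t',t'+z)$ with
$t,t',z\in K^r$ independent and uniform. Using convexity twice,
\[
\Lambda_r(f)
=\E_{\mathbf e}\E_z\Big(\E_t\,f(\mathbf e(t))f(\mathbf e(t+z))\Big)^2
\ \ge\ \E_{\mathbf e}\Big(\E_t\,f(\mathbf e(t))\Big)^4\ \ge\ \delta^4 .
\]
Since $\|f\|_4^4=\delta$, Lemma~\ref{lem:tensor} gives
$\delta^3\le(1-s/20)^r$. Hence $\delta\le\exp(-sr/60)$.

\medskip\noindent
{\bf Setting the Parameters.} Given $\gamma\in(0,1)$, let
$\ell=\lceil4/\gamma\rceil$, $r=\lceil\log^\ell m\rceil$ and
$\xi=1/(3\ell+3)$. Removing the weights as in Section~\ref{sec:def} gives
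$N=(4m)^r$ vertices. So $\log N=\Theta(\log^{\ell+1}m)$, and the reduction
takes quasi-polynomial time. For large $m$, the fraction deleted in the YES
Case is at most
\[
6cr=2^{-\Omega(\sqrt{\log m})}\le2^{-(\log N)^\xi}.
\]
In the NO Case every independent set has relative size at most
\[
\exp(-sr/60)=2^{-\Omega(\log^{\ell-3}m)}<2^{-(\log N)^{1-\gamma}},
\]
because $\ell-3>(1-\gamma)(\ell+1)$. This proves Theorem~\ref{thm:1}.

\section{Independent Set in Almost $2$-Colorable $3$-Uniform Hypergraphs}
\label{sec:2}

\subsection{Preliminaries}
Let $\mathrm{ag}(y,z)$ be the number of coordinates where the strings $y$ and
$z$ agree. Bounds like the next one are well known in extremal set theory; see
\cite{ABP} and its references. We give a direct proof.

\begin{lemma}\label{lem:agree}
Let every point of a finite probability space $(\Omega,\mu)$ have measure in
$(0,p]$, where $p<1/2$, and let $\omega=(p/(1-p))^2$. For all nonempty
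$F,G\subseteq\Omega^n$ there are $y\in F$ and $z\in G$ with
$\omega^{\mathrm{ag}(y,z)}\ge\mu(F)\mu(G)$.
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, let $f(a)$ and $g(a)$ be the measures
in $\Omega^{n-1}$ of the sections of $F$ and $G$ with last coordinate $a$. By
induction it suffices to find $a,b$ with
$\omega^{\mathrm{ag}(a,b)}f(a)g(b)\ge\mu(F)\mu(G)$. Let $a$ maximize $f$ and
$b$ maximize $g$. If $a\ne b$ we are done. Otherwise, let $M\in[\omega,1]$ be
the largest of $\omega$ and the ratios $f(c)/f(a)$ and $g(c)/g(a)$ for
$c\ne a$. One of the pairs $(a,a)$, $(c,a)$, $(a,c)$ attains the value
$Mf(a)g(a)$. On the other hand,
\[
\mu(F)\mu(G)\le\big(p+(1-p)M\big)^2f(a)g(a)\le Mf(a)g(a),
\]
since $p+(1-p)M-\sqrt M=(1-p)(\sqrt M-1)(\sqrt M-\sqrt\omega)\le0$.
\end{proof}

\subsection{Hardness Reduction}
We may assume that $1/\eps$ is an integer and at least $3$. We rule out
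independent sets of weight $2\delta$, which suffices as $\delta$ is arbitrary.
Take $\mc L$ from Theorem~\ref{thm:LC}, with $\zeta$ chosen below.

\medskip\noindent
{\bf Vertices.} Use the layered vertex set over $\Omega=\{1,-1,*\}$, where
$\mu(*)=\eps$ and $\mu(1)=\mu(-1)=p=(1-\eps)/2$.

\medskip\noindent
{\bf Hyperedges.} For each constraint $(v,u,\pi)$, each $x\in H^u$ and all
distinct $y,z\in H^v$, include $\{x,y,z\}$ unless
$x_{\pi(j)}=y_j=z_j\ne*$ for some $j$.

\subsection{YES Case}
Let $\sigma$ satisfy all constraints. Color $x\in H^w$ by $x_{\sigma(w)}$, and
delete the vertices colored $*$, which have weight $\eps$. Taking
$j=\sigma(v)$ in the definition of a hyperedge shows that no surviving
hyperedge is monochromatic.

\subsection{NO Case}
With $\omega$ as in Lemma~\ref{lem:agree}, choose integers $t,k$ such that
$\omega^t<\delta^2$ and $(1-\eps^t)^k<\delta$. Then choose
$\zeta<\delta^2/(2kt^2)$.

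Let $I$ be a set of weight at least $2\delta$. For each heavy $v$,
Lemma~\ref{lem:agree} gives $y^v,z^v\in I^v$ that agree in fewer than $t$
coordinates. Let $J_v$ be a nonempty set of size at most $t$ containing these
coordinates. A random labeling shows that $\mc L$ has value at least
$1/|\Sigma_U|$. Hence every $R_l$ has at least $1/\zeta>t$ elements, and
$y^v\ne z^v$.

Take $u$ and $(v_i,u,\pi_i)$ from Lemma~\ref{lem:decode}. For random
$x\in H^u$, the $k$ events ``$x$ equals $*$ throughout $\pi_i(J_{v_i})$'' are
independent, and each has probability at least $\eps^t$. They all fail with
probability less than $\delta\le\mu(I^u)$. So some $x\in I^u$ satisfies one of
them, say the $i$-th. Then $\{x,y^{v_i},z^{v_i}\}$ is a hyperedge inside $I$.
This proves Theorem~\ref{thm:2}.

\section{Independent Set in $2$-Colorable $3$-Uniform Hypergraphs}
\label{sec:3}

For $\theta\in[1/3,1/2]$, let $\nu_\theta$ be the product measure on
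$\{1,-1,*\}^n$ in which a coordinate is $*$ with probability $\theta$ and is
otherwise a uniform sign. Each symbol has probability at least $1/4$. For a
Boolean function $\phi$ on this space, let $\mathrm{as}_\theta(\phi)$ be the
expected number, over $q\sim\nu_\theta$, of coordinates $j$ such that changing
$q_j$ alone can change $\phi(q)$. We quote Friedgut's Junta Theorem for product
spaces, and reverse hypercontractivity.

\begin{theorem}[{\cite{Fri}; see \cite[Section 10.3]{OD}}]\label{thm:junta}
For all $C,\beta>0$ there is an integer $t\ge1$ such that the following holds
for all $n$ and all $\theta\in[1/3,1/2]$. If $\phi:\{1,-1,*\}^n\to\{0,1\}$ has
$\mathrm{as}_\theta(\phi)\le C$, then some $\{0,1\}$-valued function $\psi$ of
at most $t$ coordinates satisfies $\Pr_{\nu_\theta}[\phi\ne\psi]\le\beta$.
\end{theorem}

\begin{theorem}[\cite{MORSS}]\label{thm:reverse}
Let $0<\eta\le1/2$ and let $x\in\{1,-1\}^n$ be uniform. Independently for each
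$i$, let $x'_i=x_i$ with probability $\eta$, and $x'_i=-x_i$ otherwise. If
$A,A'\subseteq\{1,-1\}^n$ have density at least $\alpha$, then
$\Pr[x\in A,\ x'\in A']\ge\alpha^{1/\eta}$.
\end{theorem}

The latter is the usual bound $\alpha^{2/(1-\rho)}$, for the sets $A$ and $-A'$
and correlation $\rho=1-2\eta$. The next lemma says that a dense set meets
almost every random subcube, once a bounded set of coordinates is left free.

\begin{lemma}\label{lem:hit}
For all $\delta,\kappa\in(0,1)$ there is $t$ with the following property. For
every $n\ge1$ and $B\subseteq\{1,-1\}^n$ of density at least $\delta$, there
are $\theta\in[1/3,1/2]$ and a nonempty $J\subseteq[n]$ with $|J|\le t$ such
that
\[
\Pr_{q\sim\nu_\theta}\big[\text{some $y\in B$ has $y_j=q_j$ for all
$j\notin J$ with $q_j\ne*$}\big]>1-\kappa .
\]
\end{lemma}
\begin{proof}
Let $\phi(q)=1$ if the stars of $q$ can be filled in to give a point of $B$,
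and $\phi(q)=0$ otherwise. Filling them at random gives a uniform point, so
$\E_{\nu_\theta}\phi\ge\delta$. Write $q^{j\to a}$ for $q$ with coordinate $j$
set to $a$. Then $\phi(q^{j\to*})$ is the larger of $\phi(q^{j\to1})$ and
$\phi(q^{j\to-1})$, so the product rule gives Russo's formula
\[
\frac{d}{d\theta}\E_{\nu_\theta}\phi
=\sum_j\E_{\nu_\theta}\Big[\phi(q^{j\to*})
-\frac{\phi(q^{j\to1})+\phi(q^{j\to-1})}2\Big]
=\frac12\,\mathrm{as}_\theta(\phi).
\]
By the mean value theorem, $\mathrm{as}_\theta(\phi)\le12$ for some
$\theta\in[1/3,1/2]$. Apply Theorem~\ref{thm:junta} with
$\beta=\delta\kappa/3$, and let $J$ be a nonempty set of at most $t$
coordinates that determine $\psi$.

Let $Z$ be the complement of the event in the statement. It depends only on
coordinates outside $J$, so it is independent of $\psi$. It also implies
$\phi=0$. Hence
\[
(\delta-\beta)\Pr[Z]\le\Pr[\psi=1]\Pr[Z]\le\Pr[\psi=1,\ \phi=0]\le\beta,
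\]
and $\Pr[Z]\le\kappa/2$.
\end{proof}

\subsection{Hardness Reduction}
We again rule out independent sets of weight $2\delta$. Take a $d$-to-$1$
instance $\mc L$ from Conjecture~\ref{conj}, with $\zeta$ chosen below.

\medskip\noindent
{\bf Vertices.} Use the layered vertex set over $\Omega=\{1,-1\}$ with the
uniform measure.

\medskip\noindent
{\bf Hyperedges.} For each constraint $(v,u,\pi)$, all distinct $x,x'\in H^u$
and each $y\in H^v$, include $\{x,x',y\}$ unless $x_{\pi(j)}=x'_{\pi(j)}=y_j$
for some $j$.

\subsection{YES Case}
Let $\sigma$ satisfy all constraints, and color $x\in H^w$ by $x_{\sigma(w)}$.
Taking $j=\sigma(v)$ shows that no hyperedge is monochromatic.

\subsection{NO Case}
Set $\Delta=d^L$, $\eta=2\cdot4^{-\Delta}$ and $\kappa=(\delta/2)^{1/\eta}$.
Take $t$ from Lemma~\ref{lem:hit} and an integer $k>8/\delta^2$. These depend
only on $\delta$ and $d$, so we may choose $\zeta<\delta^2/(2kt^2)$.

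Let $I$ be a set of weight at least $2\delta$. For each heavy $v$, apply
Lemma~\ref{lem:hit} to $I^v$ to get $\theta_v$ and $J_v$. Take $u$ and
$(v_i,u,\pi_i)$ from Lemma~\ref{lem:decode}, so that the sets
$T_i=\pi_i(J_{v_i})$ are disjoint. We find a hyperedge inside $I$ in two steps.

\medskip\noindent
{\bf Choosing a neighbor.} Let $f$ be the indicator of $I^u$, and put
$g_i=\E[f\mid x|_{T_i}]-\E f$. These functions have mean zero and depend on
disjoint sets of coordinates, so they are orthogonal. Also
$\langle f,g_i\rangle=\|g_i\|_2^2$, so Bessel's inequality gives
$\sum_i\|g_i\|_2^2\le1$. Fix $i$ with $\|g_i\|_2^2<\delta^2/8$, and write
$v,\pi,T$ for $v_i,\pi_i,T_i$.

By Chebyshev's inequality, for more than half of all $a\in\{1,-1\}^T$ the
section of $I^u$ at $x|_T=a$ has density at least $\delta/2$. So we can fix $a$
such that this holds for both $a$ and $-a$.

\medskip\noindent
{\bf Finding the hyperedge.} Set $x|_T=a$ and $x'|_T=-a$, and sample the other
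coordinates of $x,x'\in H^u$ as in Theorem~\ref{thm:reverse}. Then $x\ne x'$,
and both lie in $I^u$ with probability at least $\kappa$.

We couple this pair with a string $q\sim\nu_{\theta_v}$ indexed by the labels
of $v$. Let $i\notin T$ be a label of $u$ and let $b$ be a sign. The event
$x_i=x'_i=b$ has probability $\eta/2=4^{-\Delta}$. Since
$|\pi^{-1}(i)|\le\Delta$, the string $q$ equals $-b$ throughout $\pi^{-1}(i)$
with probability at least $4^{-\Delta}$. We can therefore couple $(x_i,x'_i)$
with $q|_{\pi^{-1}(i)}$ so that, for both signs $b$,
\begin{equation}\label{eq:couple}
x_i=x'_i=b\quad\Longrightarrow\quad q_j=-b\ \text{ for all }j\in\pi^{-1}(i).
\end{equation}
Do this independently for each $i\notin T$, and sample the rest of $q$
independently.

The event in Lemma~\ref{lem:hit} has probability greater than $1-\kappa$. So in
some outcome $x,x'\in I^u$, and there is also $y\in I^v$ that agrees with all
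signs of $q$ outside $J_v$. Suppose $x_{\pi(j)}=x'_{\pi(j)}=b$ for some $j$.
Then $\pi(j)\notin T$, so $j\notin J_v$, and \eqref{eq:couple} gives
$y_j=q_j=-b$. Thus $\{x,x',y\}$ is a hyperedge inside $I$. This proves
Theorem~\ref{thm:3}.

\end{document}
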